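\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorems \ref{thm:homs} and \ref{thm:exact}}
\newtheorem*{introB}{Theorem \ref{thm:finite}}
\newtheorem*{introC}{Theorem \ref{thm:cells}}
\newtheorem*{introD}{Theorem \ref{thm:omega}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathbf{V}}
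\newcommand{\T}{\mathbf{T}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frc}[1]{\textnormal{\textbf{\boldmath$#1$-Frc}}}
\newcommand{\hFrc}[1]{\textnormal{\textbf{\boldmath$#1$-hFrc}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{The Three \emph{F}'s in Every Dimension:\\ Exact Localizations are Localizations by Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a calculus of fractions for $(\infty,n)$-categories, and more generally for enriched $\infty$-categories. Its axioms hold exactly when the hom-objects of the localization are filtered colimits over the slices, and the localization is then exact. In the presence of finite limits we prove two further results. For $n\geq 2$ the infinitely many axioms follow from the first $n+1$, read in the homotopy $n$-category, so that Pronk's axioms for bicategories already govern $(\infty,2)$-categories. Moreover, every exact localization, at cells of whatever dimension, is a localization by fractions at 1-cells. Finally, among the reflective theories of $(\infty,\infty)$-categories, the inductive one is the only one in which localization by fractions is exact.
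\end{abstract}

\section*{Introduction}
Much of the usefulness of the calculus of fractions of Gabriel and Zisman rests on three facts about a family $\W$ of arrows of a category \cite{GZ67,SGA4,Ben89}.
\begin{enumerate}
\item[\textbf{(A)}] A short list of axioms on $\W$ makes the hom-sets of the localization into filtered colimits, and so makes the localization left exact.
\item[\textbf{(B)}] These axioms pass to the Cartesian arrows of a fibration, and they hold for all the arrows of a cofiltered category.
\item[\textbf{(C)}] Every left exact localization of a finitely complete category arises from these axioms.
\end{enumerate}
This theory has been carried to higher categories along two separate routes.
\begin{enumerate}
\item Pronk \cite{Pro96} introduced \emph{bicategories of fractions}. Bustillo Vazquez, Pronk and Szyld \cite{BPS21} reduced her diagrammatic conditions to three axioms \Frc{0}, \Frc{1}, \Frc{2}, and proved \textbf{(A)} and \textbf{(B)} for bicategories. They call filteredness, fractions and fibrations the three \emph{F}'s.
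\item For \emph{$(\infty,1)$-categories}, Cisinski \cite[\S 7.2]{Cis19} computed mapping spaces of localizations as colimits. Carranza, Kapulkin and Lindsey \cite{CKL} gave an infinite list of simplicial axioms and proved \textbf{(A)} and \textbf{(C)}, assuming 2-out-of-3. See also \cite{AC26}.
\end{enumerate}
The first route allows non-invertible 2-cells but stops there, and the second allows higher cells only if they are invertible. We know of no exactness theorem for fractions that covers tricategories or $(\infty,2)$-categories.

\begin{center}
{\em We extend the theory to $(\infty,n)$-categories for every $n\leq\omega$,\\ and we determine the point at which exactness breaks down.}
\end{center}

We work with $\infty$-categories enriched in a compactly generated base, and we ask for one axiom for each generating cell of the base (Definition \ref{def:fractions}). For an $(\infty,n)$-category with $n$ finite this gives a list \Frc{k}, $k\geq 0$, which continues the list of \cite{BPS21}. Result \textbf{(A)} takes the following form.

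\begin{introA}
Let $\W$ be a family of arrows of an enriched $\infty$-category $\C$, containing the equivalences and closed under composition and homotopy. Then $\W$ satisfies right fractions if and only if each slice $\W/A$ is cofiltered and
\[
\C[\W^{-1}](A,B)\;\simeq\;\colim_{(A'\to A)\,\in\,(\W/A)^{\op}}\C(A',B).
\]
In this case $\C\to\C[\W^{-1}]$ preserves all finite weighted limits, and $\C[\W^{-1}]$ is finitely complete if $\C$ is.
\end{introA}

\noindent For enrichment in spaces this is close to the results of \cite{CKL}, and the passage from the colimit to the localization adapts the presheaf argument of \cite[\S 7.2]{Cis19}. Fractions for ordinary enriched categories were studied by Wolff \cite{Wol75}, and Ore localization of ring spectra by Lurie \cite[\S 7.2.3]{HA}. We treat the other two \emph{F}'s in Section \ref{subsec:otherFs}. The axioms lift through fibrations, fibrations descend to the localization, and colimits indexed by filtered higher categories commute with finite limits.

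An infinite list of axioms is hard to check. Our second result is that a few limits make it finite.

\begin{introB}
Let $2\leq n<\omega$, and let $\C$ be a finitely complete $(\infty,n)$-category. Then $\W$ satisfies right fractions in $\C$ if and only if it satisfies the first $n+1$ axioms in the homotopy $n$-category of $\C$.
\end{introB}

\noindent Thus Pronk's axioms, checked in the homotopy bicategory, control all the higher coherences of a finitely complete $(\infty,2)$-category. The corresponding statement for $n=1$, with the Gabriel--Zisman axioms in the homotopy category, is false (Remark \ref{rem:sharp}).

In \cite[\S\S 3, 4.1]{BPS21} the authors define the localization of a bicategory at arrows and 2-cells together, and observe that no construction of it had been studied. Our version of \textbf{(C)} computes all such localizations that are exact.

\begin{introC}
Let $\C$ be a finitely complete $(\infty,n)$-category, $1\leq n\leq\omega$, and let $\mathcal{S}$ be a family of cells of arbitrary positive dimensions. The universal exact functor inverting $\mathcal{S}$ exists, and it is a localization by right fractions at 1-cells. If $\C\to\C[\mathcal{S}^{-1}]$ is exact, then it is this functor.
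\end{introC}

\noindent We do not compute the localizations at higher cells that fail to be exact.

So far $n=\omega$ has referred to the \emph{inductive} theory of $(\infty,\infty)$-categories. There are others, in which an infinite tower of witnesses can make a cell invertible. They agree with the inductive theory in each finite dimension and appear as reflective subcategories of it \cite{ORW26}. Exactness separates the inductive theory from all of these.

\begin{introD}
Let $\T$ be a reflective theory of $(\infty,\infty)$-categories (Definition \ref{def:theory}). Localization by right fractions of $\T$-enriched categories always preserves pullbacks if and only if $\T$ is the inductive theory.
\end{introD}

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and lists the results on enriched and higher categories that we use. Section \ref{sec:axioms} introduces the axioms and shows that they do not depend on the choice of generating cells. Section \ref{sec:homs} proves the formula for the hom-objects and exactness, and then treats filteredness and fibrations. Section \ref{sec:finite} reduces the axioms to a finite list. Section \ref{sec:classification} classifies exact localizations, and Section \ref{sec:omega} deals with dimension $\omega$.

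\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[leftmargin=*]
\item Limits, colimits and commutative diagrams are meant in the sense of $\infty$-categories. We write $\Map$ for mapping spaces, and $S^{-1}=\emptyset$.

\item A \emph{base} is a compactly generated presentably symmetric monoidal $\infty$-category $\V$ in which the unit $\one$ is compact and the tensor product of two compact objects is compact. Unless another choice is stated, $\V$ is an arbitrary base.

\item A \emph{$\V$-category} is a complete $\V$-enriched $\infty$-category \cite{GH15}. The $\V$-categories that we localize are small. We write $\C(A,B)$ for the hom-objects, $\C_0$ for the underlying $\infty$-category, and $[\C,\D]$ for the $\infty$-category of $\V$-functors. An \emph{arrow} of $\C$ is an arrow of $\C_0$.

\item A family $\W$ of arrows is \emph{closed} if it contains the equivalences and is closed under composition and homotopy. The slice $\W/A$ is the full subcategory of $\C_0/A$ on the arrows in $\W$.
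\end{enumerate}

\subsection{A few enriched facts}
We use the following results from \cite{GH15,Hin20,Hei23,Hei24}.
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item Small $\V$-categories form a presentable, closed symmetric monoidal $\infty$-category. A symmetric monoidal left adjoint $\V\to\V'$ between presentably symmetric monoidal $\infty$-categories induces a left adjoint from $\V$-categories to $\V'$-categories. It is applied to each hom-object, and is followed by a completion that is fully faithful and essentially surjective.
\item $[\C,\V]$ is presentable, and it is tensored and enriched over $\V$. We write $\Hom$ for its hom-objects. Equivalences, limits, colimits and tensors in it are pointwise, and the Yoneda lemma $\Hom(\C(A,-),H)\simeq H(A)$ holds.
\item The colimit $\Psi*F$ of $F\colon\C^{\op}\to\V$ weighted by $\Psi\colon\C\to\V$ preserves colimits in $\Psi$, and $\C(A,-)*F\simeq F(A)$ naturally.
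\end{enumerate}

\begin{definition}[Localization]\label{def:localization}
A $\V$-functor $L\colon\C\to\C[\W^{-1}]$ is a \emph{localization} at $\W$ if, for every $\V$-category $\E$, small or not, $L^*\colon[\C[\W^{-1}],\E]\to[\C,\E]$ is fully faithful with image the functors that invert $\W$.
\end{definition}

The localization exists: it is the pushout of $\C\leftarrow\coprod_{\W}[1]\to\coprod_{\W}[0]$, where $[0]$ and $[1]$ are regarded as free $\V$-categories. The functor $L$ is essentially surjective, because by the universal property the inclusion of its full image has a section.

Let $\Psi\colon\J\to\V$ be a weight and $F\colon\J\to\C$ a diagram. A cone $\Psi\to\C(X,F-)$ induces, naturally in $H\in[\C,\V]$, a map
\begin{equation}\label{eq:comparison}
H(X)\simeq\Hom(\C(X,-),H)\longrightarrow\Hom(\C(X,F-),HF)\longrightarrow\Hom(\Psi,HF).
\end{equation}
The cone is a \emph{limit} if this map is an equivalence for every representable $H$. An arbitrary $H$ preserves the limit exactly when \eqref{eq:comparison} is an equivalence.

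\begin{definition}[Finite Limits]
A weight $\Psi$ is \emph{finite} if $\Hom(\Psi,-)\colon[\J,\V]\to\V$ preserves filtered colimits. Finite weights include the representables, and they are closed under finite colimits, retracts, and tensors with compact objects. In particular, terminal objects, pullbacks, and cotensors $X^K$ with compact $K$ are finite weighted limits. We call $\C$ \emph{finitely complete} if it has these three kinds of limits, and we then call a $\V$-functor out of $\C$ \emph{exact} if it preserves them.
\end{definition}

\begin{lemma}\label{lem:flat}
A filtered colimit of representables in $[\C,\V]$ preserves all the finite weighted limits that exist in $\C$.
\end{lemma}
\begin{proof}
For finite $\Psi$, both ends of \eqref{eq:comparison} preserve filtered colimits in $H$.
\end{proof}

\subsection{On higher categories and their cells}\label{subsec:cells}
Let $\Cat_0$ be the $\infty$-category of spaces, and let $\Cat_{m+1}$ be the $\infty$-category of $\Cat_m$-categories. The objects of $\Cat_m$ are the $(\infty,m)$-categories. The \emph{inductive} theory $\Cat_\omega$ is the limit of the $\Cat_m$ along the right adjoints to the inclusions, and its objects can in turn be viewed as $\Cat_\omega$-categories. For $m\leq\omega$, $\Cat_m$ is also the $\infty$-category of complete Segal $\Theta_m$-spaces. We write $D_k$ for the $k$-globe and $\partial D_k$ for its boundary. The following facts are standard \cite{Rez10,BSP21,Lou24,ORW26}.
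\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item For $m\leq\omega$, $\Cat_m$ is a base under the Cartesian product. (Products of compact objects are compact since a product of two objects of $\Theta_m$ is a finite cellular set \cite{Ber02}.) The globes are compact, and the functors $\Map(D_k,-)$ jointly detect equivalences.
\item For $k\geq 1$, the map $\Map(D_{k-1},\X)\to\Map(D_k,\X)$ is the inclusion of the components of invertible $k$-cells.
\item For $K\in\Cat_{m-1}$, let $\Sigma K\in\Cat_m$ have objects $0,1$ and the single non-trivial hom $\Sigma K(0,1)=K$. A functor $\Sigma K\to\X$ amounts to objects $x,y$ and a functor $K\to\X(x,y)$. We have $D_{k+1}=\Sigma D_k$ and $\partial D_{k+1}=\Sigma\partial D_k$.
\item The inclusion $\Cat_m\subseteq\Cat_\omega$ preserves limits and has a right adjoint $\iota_m$, and $\colim_m\iota_m\X\simeq\X$.
\end{enumerate}
When working in $\Cat_m$ with $m$ finite and $k>m$, we take $\partial D_k\to D_k$ to mean $\Sigma^m(S^{k-m-1}\to *)$. This is again a map between compact objects.

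\section{Cellular Axioms of Fractions}\label{sec:axioms}
Each axiom of \cite[\S 3.1]{BPS21} says that some lifting problem can be solved after precomposing with an arrow of $\W$. We first study this notion of local lifting, and then use it to state the axioms.

\subsection{On local lifting properties}
For maps $j\colon S\to T$ and $\varphi\colon F\to G$ of $\V$, a \emph{square} from $j$ to $\varphi$ is a point in the codomain of
\[
\Map(T,F)\longrightarrow\Map(S,F)\times_{\Map(S,G)}\Map(T,G).
\]
The square \emph{has a filler} if its component lies in the image. We say that $\varphi$ \emph{lifts} $j$ if every square has a filler.

\begin{definition}[Detecting Sets]
A set $I$ of maps between compact objects of $\V$ is \emph{detecting} if every map that lifts all the maps in $I$ is an equivalence.
\end{definition}

By Whitehead's theorem, the maps $S^{k-1}\otimes K\to K$ with $k\geq 0$ and $K$ compact form a detecting set in any base. For $\Cat_\omega$ it is enough to let $K$ run through the globes. In finite dimensions there is a smaller choice.

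\begin{lemma}\label{lem:globes}
For finite $m$, the maps $\partial D_k\to D_k$, $k\geq 0$, form a detecting set in $\Cat_m$.
\end{lemma}
\begin{proof}
For $m=0$ this is Whitehead's theorem. Let $m>0$ and suppose that $\varphi$ lifts these maps. The case $k=0$ says that $\varphi$ is essentially surjective. The remaining cases say that $\varphi$ induces on each hom a functor lifting every $\partial D_k\to D_k$ in $\Cat_{m-1}$. By induction, $\varphi$ is fully faithful.
\end{proof}

For the rest of this subsection, $\W$ is a closed family of arrows of an $\infty$-category $\mathbf{C}$. To \emph{refine} some data given at an object $A$ is to restrict it along an arrow $A'\to A$ in $\W$. Since $\W$ is closed, finitely many successive refinements amount to a single one.

\begin{definition}[Local Lifting]
A map $\varphi\colon F\to G$ of functors $\mathbf{C}^{\op}\to\V$ \emph{lifts $j$ locally} if, for every object $A$, every square from $j$ to $\varphi_A$ has a filler after a refinement.
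\end{definition}

\begin{lemma}[Change of Cells]\label{lem:change}
If $\varphi$ lifts every map of a detecting set $I$ locally, then it lifts every map between compact objects locally.
\end{lemma}
\begin{proof}
The maps that $\varphi$ lifts locally include the equivalences, and they are closed under pushouts, retracts and composition. Let $j\colon S\to T$ be a map between compact objects. Let $\mathbf{K}\subseteq\V_{S/}$ be the full subcategory on the finite composites of pushouts of maps in $I$. It suffices to show that $j$ is a retract of an object of $\mathbf{K}$.

The objects of $\mathbf{K}$ are compact, so $\Ind(\mathbf{K})$ is a full subcategory of $\V_{S/}$ closed under filtered colimits \cite[Prop.~5.3.5.11]{HTT}. It is also closed under attaching a cell $P\to Q$ of $I$. Indeed, an attaching map $P\to\colim_aK_a$ factors through some $K_{a_0}$, and the pushout is then the filtered colimit of the objects $K_a\amalg_PQ$ over the indices under $a_0$.

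By the small object argument \cite[Prop.~1.4.7]{DAGX}, $j$ is a transfinite composite of cell attachments followed by a map that lifts $I$. The latter map is an equivalence. Hence $j$ lies in $\Ind(\mathbf{K})$. As $j$ is compact in $\V_{S/}$, it is a retract of an object of $\mathbf{K}$.
\end{proof}

Call a presheaf of spaces $P$ on $\mathbf{C}$ \emph{locally contractible} if every map $Z\to P(A)$ from a finite complex extends over the cone $CZ$ after a refinement. We allow $Z=\emptyset$, in which case $CZ$ is a point.

\begin{lemma}\label{lem:contractible}
Locally contractible presheaves are closed under finite limits.
\end{lemma}
\begin{proof}
The terminal presheaf is locally contractible, so consider a pullback $P_1\times_{P_0}P_2$. A map from $Z$ to its value at $A$ consists of maps $Z\to P_1(A)$ and $Z\to P_2(A)$ and a homotopy between their images in $P_0(A)$. After refining, both maps extend over $CZ$. The extensions and the homotopy define a map from the finite complex $Z\times[0,1]\cup CZ\times\{0,1\}$ to a value of $P_0$. After refining again this map is null-homotopic, so it extends over $CZ\times[0,1]$. This extends the original map over $CZ$.
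\end{proof}

\subsection{The axioms}

\begin{definition}[Calculus of Fractions]\label{def:fractions}
A closed family $\W$ of arrows of a $\V$-category $\C$ satisfies \emph{right fractions} if, for each $w\colon X\to Y$ in $\W$, the map $w_*\colon\C(-,X)\to\C(-,Y)$ lifts every map of a detecting set locally.
\end{definition}

By Lemma \ref{lem:change}, the choice of detecting set is irrelevant. Left fractions are defined by passing to $\C^{\op}$, and all our results have duals.

Let $\C$ be an $(\infty,n)$-category with $n$ finite, so that $\V=\Cat_{n-1}$. By Lemma \ref{lem:globes}, the definition amounts to the following axioms for each $w\colon X\to Y$ in $\W$. Here juxtaposition denotes whiskering, and $k\geq 1$.
\begin{enumerate}[align=left,leftmargin=*]
\item[\Frc{0}] For each arrow $f\colon A\to Y$, there are $u\colon A'\to A$ in $\W$ and $g\colon A'\to X$ with $wg\simeq fu$.
\item[\Frc{k}] For each pair of parallel $k$-cells $a,b$ from $A$ to $X$ and each $(k+1)$-cell $\alpha\colon wa\to wb$, there are $u\colon A'\to A$ in $\W$ and a $(k+1)$-cell $\beta\colon au\to bu$ with $w\beta\simeq\alpha u$.
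\end{enumerate}

\begin{remark}[Bicategories]\label{rem:bicategories}
In a bicategory a 3-cell is an equality of 2-cells. The axioms \Frc{k} with $k\geq 3$ are then vacuous, and the other three are those of \cite[\S 3.1]{BPS21}, where they are shown to be equivalent to Pronk's. In a category we recover the axioms of \cite{GZ67}.
\end{remark}

\section{Hom-Objects and Exactness}\label{sec:homs}
Throughout this section $\W$ is a closed family of arrows of a $\V$-category $\C$, and $L\colon\C\to\D=\C[\W^{-1}]$ is the localization.

\subsection{The hom-objects as filtered colimits}
For each object $A$, put
\[
H_A=\colim_{(A'\to A)\,\in\,(\W/A)^{\op}}\C(A',-)\qquad\text{in }[\C,\V].
\]
The functor $L$ gives maps $\C(A',-)\to\D(LA',L-)\simeq\D(LA,L-)$, naturally in $A'\to A$, and hence a map
\begin{equation}\label{eq:homs}
H_A\longrightarrow\D(LA,L-).
\end{equation}

\begin{theorem}[Hom-Objects]\label{thm:homs}
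The following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item $\W$ satisfies right fractions.
\item For each $A$, the slice $\W/A$ is cofiltered and $H_A$ inverts $\W$.
\item For each $A$, the slice $\W/A$ is cofiltered and \eqref{eq:homs} is an equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$. Equip $\C_0/A$ with the family of arrows lying over $\W$, and let $w\colon X\to A$ be in $\W$. By Lemma \ref{lem:change}, $w_*$ lifts $Z\otimes\one\to\one$ locally for each finite complex $Z$. This says that the presheaf on $\C_0/A$ represented by $w$ is locally contractible. By Lemma \ref{lem:contractible}, so is the presheaf of cones over any finite diagram in $\W/A$. Taking $Z=\emptyset$ at the object $1_A$, we obtain a cone whose vertex lies in $\W/A$. Thus $\W/A$ is cofiltered.

Now let $w\in\W$, and let $j$ belong to a detecting set. By compactness, a square from $j$ to $H_A(w)$ comes from some stage $v\colon A'\to A$. It has a filler after a refinement $u$, and $vu$ is a later stage. So $H_A(w)$ lifts $j$, and it is therefore an equivalence.

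$(ii)\Rightarrow(i)$. Consider a square from $j$ to $w_*$ at $A$. Its image in the colimit has a filler, since $H_A(w)$ is an equivalence. By compactness it has a filler at some stage $u\colon A'\to A$ of $\W/A$.

$(ii)\Rightarrow(iii)$. In $[\C^{\op},\V]$, let $\Lambda$ be the set of maps
\[
K\otimes w_*\colon K\otimes\C(-,X)\longrightarrow K\otimes\C(-,Y),
\]
with $K$ compact and $w\in\W$. By the Yoneda lemma, the $\Lambda$-local presheaves are those that invert $\W$. By Definition \ref{def:localization}, they form the image of the fully faithful functor $L^*\colon[\D^{\op},\V]\to[\C^{\op},\V]$. For an object $B$, consider the map
\[
\eta\colon\C(-,B)\longrightarrow L^*\D(-,LB)
\]
given by $L$. Mapping either side into $L^*F$ gives $\Map(\one,F(LB))$, compatibly with $\eta$. So $\eta$ is a $\Lambda$-local equivalence. By \cite[Prop.~5.5.4.15]{HTT}, it is inverted by every colimit-preserving functor that inverts $\Lambda$.

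The functor $\Phi(F)=\colim_{(\W/A)^{\op}}F(A')$ preserves colimits. It inverts $\Lambda$, because $\Phi(K\otimes w_*)\simeq K\otimes H_A(w)$. Hence $\Phi(\eta)$ is an equivalence. Its domain is $H_A(B)$. Its codomain is a filtered colimit of a constant diagram with value $\D(LA,LB)$. Thus $\Phi(\eta)$ is the component of \eqref{eq:homs} at $B$.

$(iii)\Rightarrow(ii)$. The functor $\D(LA,L-)$ inverts $\W$.
\end{proof}

Since $\one$ is compact, the same formula computes the mapping spaces of $\D_0$. In particular, every arrow $LA\to LB$ is a fraction $Lf\circ(Lu)^{-1}$ with $u\in\W$.

\begin{corollary}\label{cor:truncated}
Suppose that $\W$ satisfies right fractions. If the hom-objects of $\C$ lie in a full subcategory of $\V$ closed under filtered colimits, then so do those of $\C[\W^{-1}]$.\qed
\end{corollary}

For example, the localization by fractions of a weak $n$-category, formed among $(\infty,n)$-categories, is again a weak $n$-category. For $n=2$ it is Pronk's bicategory of fractions, which therefore has its universal property among all $(\infty,2)$-categories.

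\subsection{On exactness}

\begin{theorem}[Exactness]\label{thm:exact}
If $\W$ satisfies right fractions, then $L$ preserves all the finite weighted limits that exist in $\C$. If moreover $\C$ is finitely complete, then so is $\C[\W^{-1}]$, and a $\V$-functor $G$ out of $\C[\W^{-1}]$ is exact if and only if $GL$ is.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:homs} and Lemma \ref{lem:flat}, each functor $\D(LA,L-)$ preserves finite weighted limits. As $L$ is essentially surjective, this proves the first claim.

Write the two arrows of a cospan in $\D$ as fractions. This shows that the cospan is equivalent to the image of a cospan in $\C$. If $\C$ is finitely complete, it follows that terminal objects, pullbacks and compact cotensors exist in $\D$, and that each of them is the image of a limit of the same kind in $\C$. The remaining claims follow.
\end{proof}

\subsection{On filteredness and fibrations}\label{subsec:otherFs}

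\begin{definition}[Cofiltered $\V$-Categories]
Suppose that $\one$ is terminal in $\V$. A non-empty $\V$-category $\C$ is \emph{cofiltered} if each map $\C(-,X)\to\one$ lifts every map of a detecting set locally, with respect to the family of all arrows.
\end{definition}

For bicategories this gives the duals of the three filteredness axioms in \cite[\S 2.1]{BPS21}.

\begin{proposition}[Filtered Colimits]\label{prop:filtered}
Let $\C$ be cofiltered. Then $\C_0$ is cofiltered, and for $F\colon\C^{\op}\to\V$ the conical colimit $\one*F$ is the ordinary colimit of $F$ over $\C_0^{\op}$. In particular, conical colimits over $\C^{\op}$ commute with finite weighted limits in $\V$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:change}, the representable presheaves on $\C_0$ are locally contractible. As $\C$ is non-empty, Lemma \ref{lem:contractible} gives a cone over each finite diagram. By compactness, the map $\colim_{A\in\C_0^{\op}}\C(A,X)\to\one$ lifts a detecting set, so it is an equivalence. The constant weight $\one$ is thus the filtered colimit of the weights $\C(A,-)$, and hence $\one*F\simeq\colim_AF(A)$.
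\end{proof}

Taking $\V=\Cat_2$, this applies to the filtered tricolimits of bicategories considered in \cite[\S 4.1]{BPS21}.

Let $P\colon\E\to\C$ be a $\V$-functor. As in \cite[\S 1.3]{BPS21}, an arrow $f\colon X\to Y$ of $\E$ is \emph{Cartesian} if
\begin{equation}\label{eq:cartesian}
\E(Z,X)\longrightarrow\E(Z,Y)\times_{\C(PZ,PY)}\C(PZ,PX)
\end{equation}
is an equivalence for all $Z$. We call $P$ a \emph{1-fibration} if each arrow into $PY$ is equivalent, in $\C_0/PY$, to the image of a Cartesian arrow into $Y$.

\begin{proposition}[Lifting and Descent]
Let $P$ be a 1-fibration and let $\W$ satisfy right fractions in $\C$. Then the family $\widehat\W$ of Cartesian arrows over $\W$ satisfies right fractions. The induced functor $\E[\widehat\W^{-1}]\to\C[\W^{-1}]$ is a 1-fibration, and the localization of $\E$ preserves Cartesian arrows.
\end{proposition}
\begin{proof}
The family $\widehat\W$ is closed. Let $w\in\widehat\W$, and consider a square from $j$ to $w_*$ at $Z$. Its image under $P$ has a filler after some refinement $u$ of $PZ$. Restrict the original square along a Cartesian lift of $u$. Since \eqref{eq:cartesian} is an equivalence for $w$, the filler lifts. This proves the first claim.

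The functor $\widehat\W/Z\to\W/PZ$ is essentially surjective because $P$ is a 1-fibration, and it is fully faithful by \eqref{eq:cartesian}. By Theorem \ref{thm:homs}, the map \eqref{eq:cartesian} for the image of $f$ in the localization is therefore a filtered colimit of the maps \eqref{eq:cartesian} for $f$. So Cartesian arrows are preserved. Finally, any arrow into $LPY$ is equivalent in the slice to the image of an arrow into $PY$, and a Cartesian lift of the latter provides the required lift.
\end{proof}

\section{Finitely Many Axioms Suffice}\label{sec:finite}
Let $\C$ be an $(\infty,n)$-category with $n$ finite, and let $\W$ be a closed family. The homotopy $n$-category of $\C$ is obtained by identifying equivalent parallel $n$-cells. For $k<n$, axiom \Frc{k} has the same meaning there as in $\C$, and for $k>n$ it is vacuous. For $k=n$ it becomes the following weaker condition, which imposes no compatibility between the two equivalences.
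\begin{enumerate}[align=left,leftmargin=*]
\item[\hFrc{n}] If $w\colon X\to Y$ is in $\W$, and $a,b$ are parallel $n$-cells from $A$ to $X$ with $wa\simeq wb$, then $au\simeq bu$ for some $u\colon A'\to A$ in $\W$.
\end{enumerate}
We will recover all the axioms from these $n+1$. The first lemma extends an argument given for bicategories in \cite[Prop.~2.3]{PS21} and \cite[\S 2.1]{BPS21}.

\begin{lemma}[Invertible Lifts]\label{lem:invertible}
Assume \Frc{k} for $k<n$, and \hFrc{n}. Let $w\in\W$ and let $\beta$ be an $r$-cell, $2\leq r\leq n$, such that $w\beta$ is invertible. Then $\beta$ is invertible after a refinement.
\end{lemma}
\begin{proof}
We use descending induction on $r$. By \Frc{(r-1)}, after refining there is an $r$-cell $\beta'$ such that $w\beta'$ is an inverse of $w\beta$. So $w$ takes both composites of $\beta$ and $\beta'$ to cells equivalent to identities.

If $r=n$, then by \hFrc{n} both composites are equivalent to identities after refining. If $r<n$, use \Frc{r} to lift the two equivalences to $(r+1)$-cells from the composites to the identities. These lifts are made invertible by $w$, so by induction they are invertible after refining. In both cases $\beta'$ becomes an inverse of $\beta$.
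\end{proof}

The second lemma handles all invertible cells at once. We recall from \cite[\S 6.5.1]{HTT} the facts that it uses about an $\infty$-topos. The $0$-connective maps are the effective epimorphisms. An effective epimorphism is $(k+1)$-connective if and only if its diagonal is $k$-connective. The $k$-connective maps are stable under pullback. If $s$ is $k$-connective, then $ds$ is $k$-connective if and only if $d$ is.

\begin{lemma}[Two Axioms for Invertible Cells]\label{lem:bootstrap}
Let $\mathbf{C}$ be an $(\infty,1)$-category with pullbacks. A closed family $\W$ that satisfies \Frc{0} and \Frc{1} satisfies right fractions.
\end{lemma}
\begin{proof}
Declare a sieve to be covering if it contains an arrow of $\W$. By \Frc{0} and closure under composition, this is a Grothendieck topology. Let $y$ be the Yoneda embedding followed by sheafification. It preserves pullbacks. Also, $yf$ is an effective epimorphism if and only if $f$ generates a covering sieve \cite[\S\S 6.2.2, 6.2.3]{HTT}, that is, if and only if some arrow of $\W$ factors through $f$.

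We show by induction on $k$ that $yw$ is $k$-connective for every $w\colon X\to Y$ in $\W$. This is clear for $k=0$, so assume it for $k$. Let $d\colon X\to X\times_YX$ be the diagonal and let $p\colon X\times_YX\to X$ be a projection. Apply \Frc{1} to the two projections and the tautological homotopy between their composites with $w$. This gives $u\in\W$ and an arrow $s$ with $u\simeq ds$. Since $pd\simeq 1$, we have $s\simeq pu$.

The map $yu$ is $k$-connective by the induction hypothesis, and so is $yp$, as a pullback of $yw$. Hence $ys$ is $k$-connective. From $u\simeq ds$ it follows that $yd$ is $k$-connective. So $yw$ is $(k+1)$-connective, which completes the induction.

Consequently $y$ takes each iterated diagonal $\Delta^kw$ to an effective epimorphism, and some arrow of $\W$ factors through $\Delta^kw$. A square from $S^{k-1}\to *$ to $w_*$ at $A$ is an arrow from $A$ to the codomain of $\Delta^kw$, and a filler is a lift along $\Delta^kw$. By \Frc{0}, such a lift exists after a refinement.
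\end{proof}

\begin{theorem}[Finite Axiomatization]\label{thm:finite}
Let $2\leq n<\omega$, and let $\C$ be an $(\infty,n)$-category that has pullbacks and cotensors with $D_{n-1}$ and $\partial D_{n-1}$. A closed family $\W$ satisfies right fractions if and only if it satisfies \Frc{k} for $k<n$, and \hFrc{n}.
\end{theorem}
\begin{proof}
These conditions are clearly necessary, so assume that they hold. Put $m=n-1$.

By Lemma \ref{lem:invertible}, the 2-cell $\beta$ in \Frc{1} can be chosen invertible whenever $\alpha$ is. So $\W$ satisfies \Frc{0} and \Frc{1} in $\C_0$, and by Lemma \ref{lem:bootstrap} it satisfies right fractions there. Fix an object $A$, and apply Theorem \ref{thm:homs} to $\C_0$ with base $\Cat_0$. We find that $\W/A$ is cofiltered and that the functor
\[
h=\Map(\one,H_A(-))\simeq\colim_{(\W/A)^{\op}}\Map(A',-)\colon\C_0\longrightarrow\Cat_0
\]
inverts $\W$. By Lemma \ref{lem:flat}, $H_A$ preserves pullbacks and compact cotensors.

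Let $w\colon X\to Y$ be in $\W$, and write $\varphi\colon\X\to\Y$ for the functor $H_A(w)$ between $(\infty,m)$-categories. By Theorem \ref{thm:homs}, it is enough to show that $\varphi$ is an equivalence. By \Frc{k} and compactness, $\varphi$ lifts $\partial D_k\to D_k$ for $k\leq m$. In view of Lemma \ref{lem:globes}, it remains to treat $k>m$.

Consider in $\C$ the arrow
\[
q\colon E=X^{D_m}\longrightarrow B=X^{\partial D_m}\times_{Y^{\partial D_m}}Y^{D_m}.
\]
We claim that $hq$ is an equivalence. First, apply \Frc{m} to the tautological square at the object $B$. This gives an arrow of $\W$ that factors through $q$. Since $h$ inverts $\W$, the map $hq$ has a section $\sigma$.

Next, the projections $p_1,p_2\colon E\times_BE\to E$ classify parallel $n$-cells $a,b$ from $E\times_BE$ to $X$ with $wa\simeq wb$. By \hFrc{n} there is $v\in\W$ with $p_1v\simeq p_2v$. Since $h$ inverts $v$ and preserves pullbacks, the two projections $hE\times_{hB}hE\to hE$ are homotopic. Precomposing them with
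\[
(1,\sigma\circ hq)\colon hE\longrightarrow hE\times_{hB}hE
\]
gives $1\simeq\sigma\circ hq$. This proves the claim.

Since $H_A$ preserves the limits defining $E$ and $B$, the equivalence $hq$ is the map
\[
\Map(D_m,\X)\longrightarrow\Map(\partial D_m,\X)\times_{\Map(\partial D_m,\Y)}\Map(D_m,\Y).
\]
Thus $\varphi$ induces an equivalence on the space of $m$-cells with any given boundary. Hence it lifts $\Sigma^m(S^{k-m-1}\to *)$ for all $k>m$, as required.
\end{proof}

Combining this with Remark \ref{rem:bicategories} and Theorems \ref{thm:homs} and \ref{thm:exact}, we obtain:

\begin{corollary}[Pronk's Axioms Suffice]
Let $\C$ be a finitely complete $(\infty,2)$-category, and let $\W$ satisfy Pronk's axioms in the homotopy bicategory of $\C$. Then the hom-$\infty$-categories of $\C[\W^{-1}]$ are the filtered colimits $H_A(B)$, the localization is exact, and $\C[\W^{-1}]$ is finitely complete.\qed
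\end{corollary}

\begin{remark}[Sharpness]\label{rem:sharp}
Theorem \ref{thm:finite} fails for $n=1$, and it fails without limits.
\begin{enumerate}[leftmargin=*]
\item Let $\C$ be the $(\infty,1)$-category of finite groupoids, and let $\W$ consist of the functors that are bijective on $\pi_0$. Refining along a section $\pi_0A\to A$ shows that \Frc{0} and \hFrc{1} hold. The arrow $*\to B(\mathbb{Z}/2)$ is in $\W$. Its pullback along itself is $\mathbb{Z}/2\to *$, which $L$ does not invert because $\pi_0$ factors through $L$. So $L$ does not preserve pullbacks.
\item Let $n\geq 2$, and let $\C$ have one object, with endomorphism monoid $\{1\}\amalg S^n$, where $xy=x$ for $x,y\in S^n$. Let $\W$ consist of all arrows, and let $w\in S^n$. One refinement moves a square for $w_*$ into the component $S^n$, and further refinements do not change it. On this component $w_*$ is constant, so its fibre is $S^n\times\Omega S^n$. This space is $(n-2)$-connected but not $(n-1)$-connected. Hence \Frc{k} holds for $k<n$ and fails for $k=n$. Axiom \hFrc{n} holds because $\pi_{n-1}S^n=0$.
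\end{enumerate}
\end{remark}

\section{The Exact Localizations}\label{sec:classification}
In this section $\C$ is finitely complete. We first classify the exact localizations at arrows, following the pattern of \cite{GZ67,Ben89} for categories and \cite{CKL} for $(\infty,1)$-categories. We then show that inverting higher cells gives no further exact localizations.

\subsection{On congruences}

\begin{definition}[Congruence]
A closed family $\W$ is a \emph{congruence} if it is stable under pullback and under cotensors with compact objects, and satisfies 2-out-of-6: if $gf$ and $hg$ are in $\W$, then so are $f$, $g$ and $h$.
\end{definition}

The arrows inverted by an exact functor form a congruence.

\begin{proposition}\label{prop:congruence}
Every congruence $\W$ satisfies right fractions, and it is the family of all arrows inverted by $L$. Hence $\W\mapsto\C[\W^{-1}]$ is a bijection from congruences to equivalence classes of exact localizations of $\C$ at arrows.
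\end{proposition}
\begin{proof}
Let $w\colon X\to Y$ be in $\W$ and let $j\colon S\to T$ be a map between compact objects. Factor $w^T$ as
\[
X^T\xrightarrow{\;q\;}X^S\times_{Y^S}Y^T\longrightarrow Y^T.
\]
The second arrow is a pullback of $w^S$, so $q\in\W$. A square from $j$ to $w_*$ at $A$ is an arrow from $A$ to the codomain of $q$. The pullback of $q$ along this arrow is a refinement after which the square has a filler. So $\W$ satisfies right fractions, and $L$ is exact by Theorem \ref{thm:exact}.

Suppose that $L$ inverts $f\colon X\to Y$. Then $H_Y(f)$ is an equivalence, so the class of $1_Y$ is in its image. This means that $fg\in\W$ for some arrow $g$. Now $L$ also inverts $g$, so $gg'\in\W$ for some arrow $g'$. By 2-out-of-6, $f\in\W$.

Finally, any localization is the localization at the family of all the arrows it inverts. If it is exact, this family is a congruence.
\end{proof}

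\subsection{On inverting higher cells}
Let $\C$ now be an $(\infty,n)$-category, $1\leq n\leq\omega$, and let $\mathcal{S}$ be a family of cells of positive dimensions. The localization $\C[\mathcal{S}^{-1}]$ is defined as in Definition \ref{def:localization}, using the functors that take the cells of $\mathcal{S}$ to invertible cells. We may ignore cells of dimension above $n$, as they are already invertible.

To each cell $\alpha$ we associate an arrow $e_\alpha$. If $\alpha$ is an arrow, let $e_\alpha=\alpha$. If $\alpha$ is a $(k+1)$-cell from $A$ to $X$ with $k\geq 1$, it is classified by an arrow $A\to X^{D_k}$, and we let $e_\alpha$ be its inverter, that is, the projection
\[
e_\alpha\colon A\times_{X^{D_k}}X^{D_{k-1}}\longrightarrow A.
\]

\begin{lemma}\label{lem:inverter}
An exact functor $F$ inverts $\alpha$ if and only if it inverts $e_\alpha$.
\end{lemma}
\begin{proof}
We may assume that $k\geq 1$. By exactness, $Fe_\alpha$ is the pullback of $(FX)^{D_{k-1}}\to(FX)^{D_k}$ along the arrow that classifies $F\alpha$. By Section \ref{subsec:cells}, the former arrow is a monomorphism, and the classifying arrow factors through it exactly when $F\alpha$ is invertible. The pullback of a monomorphism along an arrow is an equivalence exactly when such a factorization exists.
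\end{proof}

\begin{theorem}[Exact Localizations at Cells]\label{thm:cells}
Let $\W$ be the smallest congruence that contains $e_\alpha$ for all $\alpha\in\mathcal{S}$. The localization by right fractions $L\colon\C\to\C[\W^{-1}]$ is exact and inverts $\mathcal{S}$. Every exact functor inverting $\mathcal{S}$ factors through $L$, essentially uniquely and by an exact functor. If $\C\to\C[\mathcal{S}^{-1}]$ is exact, then $\C[\mathcal{S}^{-1}]\simeq\C[\W^{-1}]$ under $\C$.
\end{theorem}
\begin{proof}
Congruences are closed under intersection, so $\W$ exists. The functor $L$ is exact by Proposition \ref{prop:congruence}, and so it inverts $\mathcal{S}$ by Lemma \ref{lem:inverter}.

Let $F$ be an exact functor that inverts $\mathcal{S}$. The arrows that it inverts form a congruence, which contains each $e_\alpha$ by Lemma \ref{lem:inverter}. So $F$ inverts $\W$ and factors through $L$. The induced functor is exact by Theorem \ref{thm:exact}.

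Suppose that $\C\to\C[\mathcal{S}^{-1}]$ is exact. Then it inverts $\W$, and hence so does every functor that inverts $\mathcal{S}$. Conversely, every functor that inverts $\W$ factors through $L$, and hence inverts $\mathcal{S}$. The two localizations thus have the same universal property.
\end{proof}

\section{Fractions in Dimension \texorpdfstring{$\omega$}{omega}}\label{sec:omega}
Theorem \ref{thm:exact} applies to the base $\Cat_\omega$. We now show that it fails as soon as the notion of equivalence of $(\infty,\infty)$-categories is made coarser.

\begin{definition}[Reflective Theories]\label{def:theory}
A \emph{reflective theory of $(\infty,\infty)$-categories} is a full subcategory $\T\subseteq\Cat_\omega$ that contains $\Cat_m$ for all finite $m$, and that has an accessible reflection $R\colon\Cat_\omega\to\T$ preserving finite products.
\end{definition}

The main example other than $\Cat_\omega$ is the limit of the $\Cat_m$ along the \emph{left} adjoints to the inclusions, often called the coinductive theory. It is exhibited as a reflective subcategory of $\Cat_\omega$ in \cite{ORW26}. Its reflection preserves finite products because these left adjoints do.

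A $\T$-category is a $\Cat_\omega$-category whose homs lie in $\T$, so Definition \ref{def:fractions} applies to it. Its localization among $\T$-categories, $L_\T\colon\C\to\C[\W^{-1}]_\T$, is obtained from $\C[\W^{-1}]$ by change of base along $R$. Therefore
\begin{equation}\label{eq:Thoms}
\C[\W^{-1}]_\T(L_\T A,L_\T B)\simeq R\big(\C[\W^{-1}](LA,LB)\big).
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigidity}
If $R$ preserves pullbacks, then $\T=\Cat_\omega$.
\end{lemma}
\begin{proof}
Let $f\colon\X\to\Y$ be inverted by $R$. We first show that every cell $D_k\to\Y$ lifts to $\X$. Let $p\colon\X'\to D_k$ be the pullback of $f$ along this cell. It is inverted by $R$, and we must find a section of it.

As a $\Theta$-space, $D_k$ sends $\theta$ to the set of strict functors $\theta\to D_k$. The subobject $\partial D_k$ consists of the functors that take no $k$-cell of $\theta$ to the top cell. Hence either some $k$-cell of $\X'$ is taken to the top cell, which gives a section of $p$, or else $p$ factors through $\partial D_k$. In the second case, as $\partial D_k$ and $D_k$ lie in $\T$, the equivalence $Rp$ also factors through $\partial D_k$. Then $\partial D_k\to D_k$ has a section, which is absurd.

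So $\Map(D_k,f)$ is surjective on components. The iterated diagonals of $f$ are also inverted by $R$, so all the iterated diagonals of $\Map(D_k,f)$ are surjective on components. It follows that $\Map(D_k,f)$ is an equivalence for all $k$, and thus $f$ is an equivalence. Applying this to the unit $\X\to R\X$ shows that every $\X$ lies in $\T$.
\end{proof}

\begin{theorem}[Exactness in Dimension $\omega$]\label{thm:omega}
For a reflective theory $\T$, the following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item $\T=\Cat_\omega$.
\item For each $\T$-category and each family satisfying right fractions, $L_\T$ preserves finite weighted limits.
\item For each finitely complete $\T$-category and each congruence, $L_\T$ preserves pullbacks.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:exact} gives $(i)\Rightarrow(ii)$, and Proposition \ref{prop:congruence} gives $(ii)\Rightarrow(iii)$. Assume $(iii)$, and let $Q$ be a pullback square in $\Cat_\omega$. By Lemma \ref{lem:rigidity}, it suffices to show that $RQ$ is a pullback square.

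Since $R$ preserves finite products, $\T$ is closed under cotensors as well as under limits. So the sequences $X_0\to X_1\to\cdots$ in $\T$ form a $\T$-category, with pointwise limits and cotensors. The squares $\iota_mQ$ assemble into a pullback square $\iota_\bullet Q$ of such sequences. Let $U_m$ be the sequence that is empty in degrees below $m$ and terminal from degree $m$ on. Then $U_0$ is terminal, and the hom-object from $U_m$ to $X$ is $X_m$.

Choose a small full subcategory $\C$ of sequences that contains the $U_m$ and the square $\iota_\bullet Q$, and is closed under pullbacks and compact cotensors. Let $\W$ be the family of arrows that are equivalences in all large degrees. It is a congruence.

The arrows $U_m\to U_0$ form a coinitial sequence in $\W/U_0$. Indeed, if $A\to U_0$ is in $\W$, then $A_m$ is terminal for large $m$, so $\colim_m\Map(U_m,A)$ is contractible. By Theorem \ref{thm:homs} and \eqref{eq:Thoms}, we obtain, naturally in $X$,
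\[
\C[\W^{-1}]_\T(L_\T U_0,L_\T X)\simeq R\big(\colim_mX_m\big),
\]
where the colimit is formed in $\Cat_\omega$. By $(iii)$, the left side takes $\iota_\bullet Q$ to a pullback square. The right side takes it to $RQ$.
\end{proof}

\end{document}
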